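\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Maximal discrete rough truncated Hilbert transforms]{A short proof of the weak type (1,1) estimate for maximal discrete rough truncated Hilbert transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Paluszy\'nski and Zienkiewicz that the maximal truncated Hilbert transforms along $[m^\alpha]$ are uniformly of weak type (1,1). The maximum is controlled by an elementary inequality for real sequences.
\end{abstract}
\maketitle

\section{Introduction and Statement of the Result.}

Fix $\alpha>1$ and $\phi\in C_c^\infty(1,2)$. With a dyadic integer $N=1,2,4,\dots$ we associate the measures on $\Z$
\[
\mu_N(x)=\sum_{N\le m\le 2N}\phi\Big(\frac mN\Big)\frac{\delta_0(x-[m^\alpha])}{m},\qquad \check\mu_N(x)=\mu_N(-x).
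\]
This note is about the operators
\[
H_M^*f(x)=\max_{B\le M}\Big|\sum_{M^\theta\le N\le B}(\mu_N-\check\mu_N)*f(x)\Big|,\qquad 0<\theta<1.
\]

The weak type (1,1) of the maximal averages along $[m^\alpha]$, for $\alpha$ near 1, is due to Urban and Zienkiewicz \cite{UZ}; wider ranges of $\alpha$ were obtained in \cite{Mi}, \cite{KS}. Paluszy\'nski and Zienkiewicz studied the sums over $M^\theta\le N\le M$ in \cite{PZ1}, \cite{PZ2}. In \cite{PZ3} they proved the following theorem for $1<\alpha\le1+\frac1{1000}$. The larger range is a by-product of the proof given here.

\begin{theorem}\label{main}
Let $1<\alpha<\frac{16}{15}$ and $0<\theta<1$. There is a constant $C=C(\alpha,\theta,\phi)$ such that for all $M\ge1$, $\lambda>0$ and $f\in\ell^1(\Z)$
\[
|\{x:H_M^*f(x)>\lambda\}|\le \frac C\lambda\,\|f\|_1 .
\]
\end{theorem}

The argument of \cite{PZ3} is the only earlier one known to us. It cuts $\Z$ into short intervals, selects stopping scales on each of them, and applies Menshov's inequality. This requires H\"older estimates for correlation kernels localized to those intervals, and two cases, according to how the height of $f$ compares with the size of its Calder\'on-Zygmund cube. Menshov's inequality also underlies the recent results on maximal rough singular integrals in $\mathbb R^d$ \cite{L}, \cite{LX}.

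We need none of these steps. Lemma \ref{seq} bounds the maximum directly by partial sums with a fixed endpoint, and for these a size estimate of an ordinary convolution suffices (Lemma \ref{corr}). A single cutoff \eqref{cut} handles the height and the cube together. From the literature we use only the Hardy-Littlewood maximal theorem and two textbook inequalities, stated in Section 2.

Much of the framework is borrowed. The $\ell^2$ method for weak type bounds goes back to Fefferman \cite{F} and Christ \cite{C}, and its discrete form, with $f$ cut at height $N$, to \cite{UZ}. From \cite{PZ2}, \cite{PZ3} we take the reduction to $\theta$ near 1, the grouping of terms by a ratio $A$, the idea of exploiting the positivity of $\mu_N$, and the model for Lemma \ref{smooth}. We subtract a smooth density from $\mu_N$, as LaVictoire \cite{LV} does for random sequences. Lemma \ref{corr} is a variant of estimates in \cite{UZ}, \cite{PZ2}; its proof uses the sawtooth function as in \cite{Mi}, \cite{KS}, and treats the exponential sum as in \cite{KS}. Our contribution is the cutoff \eqref{cut} and the way Lemmas \ref{seq} and \ref{square} are combined.

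\section{Definitions.}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $\alpha,\theta,\phi$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. The fractional part of $t$ is $\{t\}$, and $e(t)=e^{2\pi it}$. The Hardy-Littlewood maximal operator on $\Z$ is $\mathcal M$; it is bounded on $\ell^2$.

Since $\alpha<\frac{16}{15}$, we can fix $\epsilon$ and $\theta_0$, depending only on $\alpha$, with
\begin{equation}\label{par}
0<\epsilon\le\alpha-1,\qquad 3\alpha-\tfrac{11}5+\epsilon<\theta_0<1 .
\end{equation}
The points $M^{\theta_0^j}$ divide $[M^\theta,M]$ into a bounded number of pieces, and it suffices to treat each piece separately. So from now on \emph{$N$ and $L$ run over a finite set $\mathcal D$ of dyadic integers} such that
\begin{equation}\label{range}
L\ge N^{\theta_0}\quad\text{for all }N,L\in\mathcal D,
\end{equation}
and maxima are over $B\in\mathcal D$. The letter $A$ runs over all dyadic integers. Taking linear combinations and rescaling, we assume $\phi\ge0$, $f\ge0$ and $\lambda=1$.

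Put $\gamma=1/\alpha$. For $t>0$ let
\[
w_N(t)=t^{-\gamma}\phi(t^\gamma/N),\qquad k_N(t)=\gamma t^{\gamma-1}w_N(t),
\]
and let both vanish for $t\le0$. On $\Z$ we define
\[
\nu_N=\mu_N-k_N,\qquad K_N=k_N-\check k_N .
\]
The functions $\mu_N,w_N,k_N$ are nonnegative and supported in $[1,4N^\alpha]$. The support of $\mu_N$ has at most $N$ points, and
\begin{equation}\label{size}
\mu_N,\,w_N\lesssim N^{-1},\quad |w_N'|\lesssim N^{-1-\alpha},\quad k_N\lesssim N^{-\alpha},\quad |k_N'|\lesssim N^{-2\alpha}.
\end{equation}
In particular $\|\mu_N\|_1+\|k_N\|_1\lesssim1$ and
\begin{equation}\label{lip}
\|K_N(\cdot+1)-K_N\|_1\lesssim N^{-\alpha}.
\end{equation}

Take the maximal dyadic intervals on which the mean of $f$ exceeds 1, and regard each remaining point as an interval of length 1. This is the Calder\'on-Zygmund partition of $\Z$. Its intervals $Q$ satisfy
\begin{equation}\label{CZ}
\sum_{y\in Q}f(y)\le2|Q|,\qquad \sum_{Q:\,|Q|>1}|Q|\le\|f\|_1 .
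\end{equation}
Let $Q(y)$ be the interval containing $y$, and $Eg(y)$ the mean of $g$ over $Q(y)$. For $t>0$ put
\begin{equation}\label{cut}
f_t=f\cdot 1_{\{y:\ f(y)\le t,\ |Q(y)|\le t^\alpha\}},\qquad b_t=f_t-f_{t/2}.
\end{equation}
Then $f_t$ is nondecreasing in $t$ and vanishes for $t<1$. Hence $b_t\ge0$ and
\begin{equation}\label{tel}
f_N=\sum_A b_{N/A},\qquad \sum_{N\le t}b_{N/A}\le f_t\le f .
\end{equation}
Since $f_t$ lives on intervals $Q$ of length at most $t^\alpha$, \eqref{CZ} gives
\begin{equation}\label{mass}
\sum_{|x|\le r}f_t(y+x)\lesssim r+t^\alpha\qquad(y\in\Z,\ r\ge1).
\end{equation}

Finally, we state the two classical inequalities.

\smallskip\noindent
\emph{Van der Corput} \cite[Chapter 1, Theorem 2.7]{KN}. If $a<b$ are integers, $F\in C^2[a,b]$ is real and $|F''|\ge\rho>0$, then
\begin{equation}\label{vdc}
\Big|\sum_{n=a}^be(F(n))\Big|\le\big(|F'(b)-F'(a)|+2\big)\big(4\rho^{-1/2}+3\big).
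\end{equation}

\noindent
\emph{Erd\H os-Tur\'an-Koksma} \cite[Theorem 1.21]{DT}. For a finite family $(\xi_n,\eta_n)_{n\in J}$ of points of $\mathbb R^2$, let
\[
\Delta=\sup_{0\le s,t\le1}\Big|\#\big\{n\in J:\{\xi_n\}<s,\ \{\eta_n\}<t\big\}-st|J|\Big| .
\]
Then for every integer $R\ge1$
\begin{equation}\label{etk}
\Delta\lesssim\frac{|J|}R+\sum_{0<\max(|p|,|q|)\le R}\frac{\big|\sum_{n\in J}e(p\xi_n+q\eta_n)\big|}{(1+|p|)(1+|q|)} .
\end{equation}

\section{Lemmas.}

The first two lemmas contain all the arithmetic. Let $\sigma(n)=\{-n^\gamma\}-\frac12$ for $n\ge1$.

\begin{lemma}\label{saw}
If $J$ and $J+z$ are intervals of integers in $[1,5N^\alpha]$ and $|z|\ge N$, then
\[
\Big|\sum_{n\in J}\sigma(n)\sigma(n+z)\Big|\lesssim N^{2\alpha-6/5}\log^2(2N).
\]
\end{lemma}

\begin{proof}
By symmetry assume $z\ge N$. Take $(\xi_n,\eta_n)=(-n^\gamma,-(n+z)^\gamma)$. Inserting $\{\xi\}-\frac12=\int_0^1(s-1_{\{\xi\}<s})\,ds$ in both factors, we see that the sum is at most $3\Delta$ in modulus. By \eqref{etk} with $R=\lceil N^{1/5}\rceil$, it is enough to show that
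\begin{equation}\label{exp}
\Big|\sum_{n\in J}e(F(n))\Big|\lesssim N^{2\alpha-6/5},\qquad F(t)=pt^\gamma+q(t+z)^\gamma,
\end{equation}
for integers $p,q$ with $0<\max(|p|,|q|)\le R$. On the convex hull of $J$ we have $|F'|\le2R$ and
\[
F''(t)=\gamma(\gamma-1)(t+z)^{\gamma-2}u(t),\qquad u(t)=q+p(1+z/t)^{2-\gamma}.
\]
If $p=0$, then $|u|\ge1$. Otherwise $u$ is monotone and $|u'(t)|\ge z/t^2\gtrsim N^{1-2\alpha}$. So $|u|\ge N^{-1/5}$ outside an interval of length $\lesssim N^{2\alpha-6/5}$, on which we estimate the sum trivially. At most two intervals remain, and on them $|F''|\gtrsim N^{4/5-2\alpha}$. By \eqref{vdc} they contribute $\lesssim RN^{\alpha-2/5}\lesssim N^{2\alpha-6/5}$. This proves \eqref{exp}.
\end{proof}

\begin{lemma}\label{corr}
For $L\le N$ the function $\nu_N*\check\nu_L$ is supported in $|x|\le4N^\alpha$, and
\[
|\nu_N*\check\nu_L(x)|\lesssim \frac1{N^{\alpha+\epsilon}}+1_{L=N}\Big(\frac{1_{|x|\le N}}{N^\alpha}+\frac{\delta_0(x)}N\Big).
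\]
\end{lemma}

\begin{proof}
The support is clear, and we may assume that $N$ is large.

\emph{The range $|x|>N$.} For $n\ge1$, $\mu_N(n)$ is the sum of $w_N(m^\alpha)$ over the integers $m\in[n^\gamma,(n+1)^\gamma)$. Their number, which is 0 or 1, equals
\[
(n+1)^\gamma-n^\gamma+\sigma(n+1)-\sigma(n).
\]
Using \eqref{size} and $(n+1)^\gamma-n^\gamma=\gamma n^{\gamma-1}+O(n^{\gamma-2})$, we get
\[
\nu_N(n)=w_N(n)\big(\sigma(n+1)-\sigma(n)\big)+O(N^{-1-\alpha}),\qquad 1\le n\le4N^\alpha.
\]
Both terms on the right are $O(1/N)$, and the second has $\ell^1$ norm $O(1/N)$. Hence, up to an error $O(1/(NL))$, $\nu_N*\check\nu_L(x)$ is the sum of the four expressions
\[
\pm\sum_n w_N(n+x)w_L(n)\,\sigma(n+x+i)\sigma(n+j),\qquad i,j\in\{0,1\},
\]
where $n$ and $n+x$ lie in $[1,4N^\alpha]$. The weight $w_N(n+x)w_L(n)$ has supremum and total variation $\lesssim1/(NL)$, and $|x+i-j|\ge N$. Summation by parts and Lemma \ref{saw}, followed by \eqref{range} and \eqref{par}, give
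\[
|\nu_N*\check\nu_L(x)|\lesssim\frac{N^{2\alpha-6/5}\log^2(2N)}{NL}\lesssim N^{-\alpha-\epsilon}.
\]

\emph{The range $|x|\le N$.} Choose $c>1$ with $\operatorname{supp}\phi\subset[c,2]$. If $L<N$, the supports of $\nu_N$ and $\nu_L$ are at distance at least $(cN)^\alpha-1-N^\alpha>N$, so $\nu_N*\check\nu_L(x)=0$.

Let $L=N$. By \eqref{size}, $\nu_N*\check\nu_N=\mu_N*\check\mu_N+O(N^{-\alpha})$ and $\mu_N*\check\mu_N(0)\lesssim1/N$. As $\mu_N*\check\mu_N$ is even, it remains to consider $1\le x\le N$. We count the pairs $m,m+d\in[N,2N]$ with $d\ge1$ and
\[
|(m+d)^\alpha-m^\alpha-x|<1 .
\]
This condition forces $dN^{\alpha-1}\sim x$, so there are $\lesssim xN^{1-\alpha}$ values of $d$. For each of them the derivative of $(m+d)^\alpha-m^\alpha$ in $m$ is $\sim dN^{\alpha-2}\sim x/N$, so there are $\lesssim N/x$ values of $m$. Thus $\mu_N*\check\mu_N(x)\lesssim N^{-2}N^{2-\alpha}=N^{-\alpha}$.
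\end{proof}

\begin{lemma}\label{square}
For every $A$, every $t>0$ and every set $U\subset\Z$,
\[
\Big\|\sum_{N\le t}\nu_N*(1_U\,b_{N/A})\Big\|_2^2\lesssim A^{-\epsilon}\sum_{y\in U}f_t(y).
\]
\end{lemma}

\begin{proof}
Put $u_N=1_Ub_{N/A}$; it vanishes unless $N\ge A$. The left side is at most
\[
2\sum_{A\le N\le t}\sum_yu_N(y)\Big(\sum_{L\le N}\sum_x|\nu_N*\check\nu_L(x)|\,u_L(y+x)\Big).
\]
We have $\sum_{L\le N}u_L\le f_N$ and $u_N\le f_{N/A}\le N/A$. By Lemma \ref{corr} and \eqref{mass}, the expression in parentheses is
\[
\lesssim\frac{N^\alpha}{N^{\alpha+\epsilon}}+\frac{N+(N/A)^\alpha}{N^\alpha}+\frac{N/A}N\lesssim A^{-\epsilon},
\]
because $N\ge A$ and $\epsilon\le\alpha-1$. Finally, $\sum_{N\le t}u_N\le1_Uf_t$ by \eqref{tel}.
\end{proof}

The next lemma is a one-sided discrete form of the familiar bound $\sup s^2\le2\int|ss'|$ for a function vanishing at 0. Only the downward steps enter. In our application they are controlled by the smooth kernel $k_N$, since $\nu_N\ge-k_N$.

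\begin{lemma}\label{seq}
Let $s_0=0,s_1,\dots,s_n$ be real numbers with $s_j-s_{j-1}\ge-v_j$, where $v_j\ge0$. Then
\[
\max_is_i^2\le s_n^2+\sum_{j=1}^nv_j\big(|s_{j-1}|+|s_j|\big).
\]
\end{lemma}

\begin{proof}
The function $s|s|$ is increasing, and $a|a|-b|b|\le(a-b)(|a|+|b|)$ for $a\ge b$. Therefore
\[
s_{j-1}|s_{j-1}|-s_j|s_j|\le v_j\big(|s_{j-1}|+|s_j|\big).
\]
Sum over $j\le i$ if $s_i\le0$, and over $j>i$ if $s_i>0$.
\end{proof}

The last lemma involves only the smooth kernels.

\begin{lemma}\label{smooth}
If $0\le g_N\le g\in\ell^2$ and $g_N$ is nondecreasing in $N$, then
\[
\Big\|\max_B\Big|\sum_{N\le B}K_N*g_N\Big|\Big\|_2\lesssim\|g\|_2 .
\]
\end{lemma}

\begin{proof}
We follow Cotlar's classical argument, assuming at first only $|g_N|\le g$. Let $G=\sum_NK_N*g_N$, and let $P_B$ be the multiple of $(1-|x|/B^\alpha)_+$ with sum 1. Then
\[
\sum_{N\le B}K_N*g_N=G-P_B*G+\sum_{N\le B}P_B*K_N*g_N-\sum_{N>B}(K_N-P_B*K_N)*g_N .
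\]
The kernel $K_N$ has sum 0, and the Lipschitz constants of $P_B$ and $K_N$ are $\lesssim B^{-2\alpha}$ and $\lesssim N^{-2\alpha}$. Hence
\begin{align*}
|P_B*K_N(x)|&\lesssim(N/B)^\alpha B^{-\alpha}1_{|x|\le5B^\alpha}&&(N\le B),\\
|(K_N-P_B*K_N)(x)|&\lesssim(B/N)^\alpha N^{-\alpha}1_{|x|\le5N^\alpha}&&(N>B).
\end{align*}
Summing the geometric series, we obtain
\begin{equation}\label{cotlar}
\max_B\Big|\sum_{N\le B}K_N*g_N\Big|\lesssim\mathcal MG+\mathcal Mg .
\end{equation}

It remains to bound $\|G\|_2$. The cancellation of $K_N$ and \eqref{lip} give $|\widehat K_N(\xi)|\lesssim\min(N^\alpha|\xi|,(N^\alpha|\xi|)^{-1})$ for $|\xi|\le\frac12$, so $\sum_N|\widehat K_N|\lesssim1$. By Plancherel's theorem and \eqref{cotlar} with all $g_N$ equal to $h$, the operator $K^*h=\max_B|\sum_{N\le B}K_N*h|$ is bounded on $\ell^2$. Now let $g_N$ be as in the statement. As $K_N$ is odd, summation by parts in $N$ gives, for real $h\in\ell^2$,
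\[
|\langle G,h\rangle|=\Big|\sum_y\sum_Ng_N(y)\,(K_N*h)(y)\Big|\le2\sum_yg(y)K^*h(y)\lesssim\|g\|_2\|h\|_2 .
\]
Thus $\|G\|_2\lesssim\|g\|_2$, and \eqref{cotlar} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}.}

We write
\begin{align*}
(\mu_N-\check\mu_N)*f={}&(\mu_N-\check\mu_N)*(f-f_N)+K_N*(f_N-Ef_N)\\
&+K_N*Ef_N+(\nu_N-\check\nu_N)*f_N .
\end{align*}
Let $I$, $II$, $III$, $IV$ be the functions obtained by applying $\max_B|\sum_{N\le B}\cdot\,|$ to the four terms. By Chebyshev's inequality, the theorem follows from
\[
|\operatorname{supp}I|+\|II\|_1+\|III\|_2^2+\|IV\|_2^2\lesssim\|f\|_1 .
\]

\noindent{\bf Term $I$.} If $f(y)\ne f_N(y)$, then $f(y)>N$ or $|Q(y)|>N^\alpha$. Points of the first kind contribute to the support a set of size at most
\[
\sum_N2N\,|\{f>N\}|\le4\|f\|_1 .
\]
Points of the second kind contribute only within distance $4|Q|$ of an interval $Q$ with $|Q|>1$. By \eqref{CZ} this is a set of size at most $9\|f\|_1$.

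\medskip\noindent{\bf Term $II$.} The function $1_Q(f_N-Ef_N)$ has sum 0 and $\ell^1$ norm at most $2\|1_Qf\|_1$, and it vanishes unless $|Q|\le N^\alpha$. By \eqref{lip},
\[
\|II\|_1\lesssim\sum_Q\ \sum_{N:\,N^\alpha\ge|Q|}\frac{|Q|}{N^\alpha}\,\|1_Qf\|_1\lesssim\|f\|_1 .
\]

\noindent{\bf Term $III$.} The functions $Ef_N$ are nondecreasing in $N$, and $0\le Ef_N\le Ef\le2$. Lemma \ref{smooth} gives $\|III\|_2^2\lesssim\|Ef\|_2^2\le2\|f\|_1$.

\medskip\noindent{\bf Term $IV$.} We treat $\nu_N$. The argument for $\check\nu_N$ is its mirror image, since the bounds in \eqref{mass} and Lemma \ref{corr} are invariant under reflection. Fix $A$ and put
\[
S_t=\sum_{N\le t}\nu_N*b_{N/A}.
\]
In view of the identity in \eqref{tel}, it suffices to prove
\begin{equation}\label{goal}
\big\|\max_B|S_B|\big\|_2^2\lesssim A^{-\epsilon/2}\|f\|_1 ,
\end{equation}
for we can then take square roots and sum over dyadic $A$.

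Since $\mu_N*b_{N/A}\ge0$, we have $S_N-S_{N/2}\ge-k_N*b_{N/A}$. We apply Lemma \ref{seq} at each point $x$ and sum over $x$:
\begin{multline}\label{key}
\big\|\max_B|S_B|\big\|_2^2\le\|S_{\max\mathcal D}\|_2^2\\
+\sum_N\sum_yb_{N/A}(y)\sum_xk_N(x-y)\big(|S_{N/2}(x)|+|S_N(x)|\big).
\end{multline}
The first term on the right is $\lesssim A^{-\epsilon}\|f\|_1$ by Lemma \ref{square} with $U=\Z$.

For the second, fix $N$, $y$ and $t\in\{N/2,N\}$, and let $U=\{y':|y'-y|\le4N^\alpha\}$. The kernels $k_N$ and $\nu_L$, $L\le N$, are supported in $[1,4N^\alpha]$. So if $k_N(x-y)\ne0$, then $S_t(x)$ does not change when every $b_{L/A}$ is replaced by $1_Ub_{L/A}$. The Cauchy-Schwarz inequality, Lemma \ref{square} and \eqref{mass} yield
\[
\sum_xk_N(x-y)|S_t(x)|\lesssim N^{-\alpha/2}\Big(A^{-\epsilon}\sum_{y'\in U}f_N(y')\Big)^{1/2}\lesssim A^{-\epsilon/2}.
\]
We insert this in \eqref{key} and use $\sum_Nb_{N/A}\le f$. This proves \eqref{goal}, and with it Theorem \ref{main}. \qed

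\end{document}
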